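\documentclass[12pt]{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\by}{\boldsymbol{y}}

\begin{document}

\begin{center}
{\Large\bf Fixed and periodic points of the intersection body\\[3pt]
operators of lower orders: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt

\begin{center}
\begin{minipage}{15cm}
{\bf Abstract:} C.~Lin and G.~Xiong proved that, for $1\le i\le n-2$, a star body $K$ in $\Rn$ satisfies $I_i^2K=cK$ for some $c>0$ if and only if it is an origin-symmetric ball. We give a short proof that uses neither regularity theory nor continuous Steiner symmetrization. The equation says that an explicit potential is constant on the boundary of an auxiliary body. The divergence theorem on products of parallel chords then gives one inequality for each direction. By homogeneity, the inequalities for $n$ orthogonal directions add up to an equality, and this forces symmetry. Beyond calculus, the proof uses only the Blaschke--Petkantschin formula and Pr\'ekopa's theorem.
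\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

Every Borel function $\rho_K:\Sn\to[0,\infty)$ on the unit sphere is the \emph{radial function} of a \emph{star-shaped set} $K=\{r\theta:\theta\in\Sn,\ 0\le r\le\rho_K(\theta)\}$. We speak of a \emph{star body} when $\rho_K$ is positive and continuous. For $i\in\{1,\ldots,n-1\}$, the \emph{intersection body of order $i$} of $K$ is given by
\[
\rho_{I_iK}=\frac1{n-1}\Rad(\rho_K^i),\qquad\text{where}\quad \Rad f(v)=\int_{\Sn\cap v^\perp}f(\theta)\,d\theta
\]
is the spherical Radon transform. The operator $I=I_{n-1}$ is due to Lutwak \cite{Lutwak}, and the lower orders to Zhang \cite{Zhang}. Gardner raised the following question.

\begin{problem}[{\cite[Problems 8.6 and 8.7]{Gardner}}]
For $1\le i\le n-1$, determine the star bodies $K$ that are homothetic to $I_i^2K$, and those that are homothetic to $I_iK$.
\end{problem}

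The equation $I_1K=cK$ was solved by Grinberg and Zhang \cite[Corollary 9.8]{GZ}. Fish, Nazarov, Ryabogin and Zvavitch \cite{FNRZ} treated the operator $I$ near the ball. The global result for $I$ is due to Milman, Shabelman and Yehudayoff.

\begin{theorem}[\cite{MSY}]
For $n\ge3$, the star bodies with $I^2K=cK$ for some $c>0$ are the origin-symmetric ellipsoids. Those with $IK=cK$ for some $c>0$ are the origin-symmetric balls.
\end{theorem}

C.~Lin and Xiong \cite[Theorem 1.1]{LX} then settled the lower orders. The purpose of this article is to give a short proof of their theorem.

\begin{thm}\label{main}
Let $n\ge3$ and $i\in\{1,\ldots,n-2\}$. For a star body $K$ in $\Rn$, the following are equivalent:
\begin{enumerate}
\item[(a)] $I_i^2K=cK$ for some $c>0$;
\item[(b)] $I_iK=cK$ for some $c>0$;
\item[(c)] $K$ is an origin-symmetric ball.
\end{enumerate}
\end{thm}

We also recover the version for bounded star-shaped Borel sets \cite[Remark 1.2 and Corollary 1.3]{LX}, which we state in terms of radial functions.

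\begin{cor}\label{bounded}
Let $n\ge3$, $i\in\{1,\ldots,n-2\}$ and $0\le\rho\in L^\infty(\Sn)$. If $\Rad(\Rad(\rho^i)^i)=c\rho$ a.e.\ or $\Rad(\rho^i)=c\rho$ a.e.\ for some $c>0$, then $\rho$ is a.e.\ constant.
\end{cor}

Let us compare the two proofs. The one in \cite{LX} follows \cite{MSY} and has four stages. Sobolev estimates for $\Rad$ show that $\rho_K$ is smooth. A structure theorem for the chords of Lipschitz star bodies allows continuous Steiner symmetrization to be defined in almost every direction. This deformation is shown to be a differentiable radial perturbation. Finally, one determines when the first variation of a dual volume along it vanishes. The first three stages rest on \cite[Sections 4--6 and Appendix A]{MSY}. The recent work of Y.~Lin \cite{Lin}, on a different family of operators, also goes through smoothness and continuous Steiner symmetrization.

We need none of these three stages, and we never deform the body. Symmetrization moves a chord with midpoint $m$ at velocity $-m$. A line may meet a general star body in infinitely many chords, and then these velocities need not be summable. We use instead the field $s-m$, where $s$ is the coordinate along the chord. At the endpoints its size is half the length of the chord, and \emph{lengths of chords are always summable}. The price is an extra term coming from the linear field $s$. Over $n$ orthogonal directions these linear fields add up to the generator of dilations, so Euler's identity computes the sum of the extra terms exactly.

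Several ingredients come from earlier work. The auxiliary body $M$ and the kernel $\Phi$ below are those of \cite{LX}, and Lemma \ref{potential} is a pointwise counterpart of the integral formula in \cite[Theorem 3.2]{LX}. Splitting a multiple integral into boxes goes back to Rogers \cite{Rogers} and Brascamp, Lieb and Luttinger \cite{BLL}, and was brought to this problem in \cite{MSY,LX}. The sign in Lemma \ref{box} is a strict form of Anderson's inequality \cite{Anderson}, and is the same geometric fact that drives symmetrization. Gaussian mixtures and Pr\'ekopa's theorem are used for a similar purpose in \cite{Lin}. Forcing equality in an inequality by a scaling identity is in the spirit of Weinberger \cite{Weinberger} and Ros \cite{Ros}. What we believe to be new is the identity \eqref{key}, valid without any smoothness, together with its summation over a basis.

Section \ref{sec2} states the two classical results that we quote. Theorem \ref{main} is proved in Section \ref{sec3}, and Corollary \ref{bounded} in Section \ref{sec4}.

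\section{\bf Preliminaries}\label{sec2}

We write $V_d$ for $d$-dimensional volume, $B_n$ for the unit ball of $\Rn$, and $\omega_n=V_n(B_n)$. Integrals over subspaces and spheres are taken with respect to Hausdorff measure of the appropriate dimension. A \emph{box} is a product of non-empty bounded open intervals. The volume of the parallelotope spanned by $x_1,\ldots,x_p$ is
\[
\Delta(x_1,\ldots,x_p)=\big(\det(x_j\cdot x_l)_{j,l=1}^p\big)^{1/2}.
\]

We use the Blaschke--Petkantschin formula for hyperplanes; see \cite[Section 7.2]{SW} or \cite[Theorem 2.1]{DPP}.

\begin{thm}\label{BP}
Let $E$ be a $d$-dimensional Euclidean space with unit sphere $S_E$, and let $1\le p\le d-1$. There is a constant $\kappa_{d,p}>0$ such that, for every Borel function $F:E^p\to[0,\infty]$,
\[
\int_{S_E}\int_{(E\cap v^\perp)^p}F(z_1,\ldots,z_p)\,dz_1\cdots dz_p\,dv
=\kappa_{d,p}\int_{E^p}\frac{F(z_1,\ldots,z_p)}{\Delta(z_1,\ldots,z_p)}\,dz_1\cdots dz_p .
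\]
\end{thm}

The formula is usually written with $F\Delta$ in place of $F$. The two forms are equivalent because $\Delta>0$ almost everywhere in both integrals. The second result is Pr\'ekopa's theorem \cite{Prekopa}.

\begin{thm}\label{Prekopa}
If $F:\mathbb R^k\times\mathbb R\to[0,\infty)$ is log-concave and integrable in its first variable, then $t\mapsto\int_{\mathbb R^k}F(s,t)\,ds$ is log-concave.
\end{thm}

\section{\bf The proof of the main result}\label{sec3}

Fix $i\in\{1,\ldots,n-2\}$, and put $k=i+1\le n-1$ and $\gamma=\frac nk-1>0$. Define $\Phi:(\Rn)^k\to(0,\infty]$ by
\[
\Phi(x_1,\ldots,x_k)=\frac{|x_1|^{-\gamma}\cdots|x_k|^{-\gamma}}{\Delta(x_1,\ldots,x_k)} .
\]
This kernel is symmetric, is homogeneous of degree $-n/k$ in each variable, and is smooth where $x_1,\ldots,x_k$ are linearly independent.

\subsection{An integral formula for \texorpdfstring{$I_i^2K$}{the second iterate}}

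Given a bounded star-shaped set $K$, let $\rho_M=\rho_K^{k/n}$ and
\[
M=\{r\theta:\theta\in\Sn,\ 0\le r<\rho_M(\theta)\},\qquad
W(x)=\int_{M^i}\Phi(x,x_2,\ldots,x_k)\,dx_2\cdots dx_k .
\]

\begin{lem}\label{potential}
There is a constant $C_{n,i}>0$ such that $W(\theta)=C_{n,i}\,\rho_{I_i^2K}(\theta)$ for every $\theta\in\Sn$.
\end{lem}

\begin{proof}
Let $h(x)=|x|^{-\gamma}1_M(x)$. Since $n-1-\gamma=ni/k$, polar coordinates give
\begin{equation}\label{section}
\int_{v^\perp}h=\frac{k}{ni}\int_{\Sn\cap v^\perp}\rho_K^i=\frac{k(n-1)}{ni}\,\rho_{I_iK}(v),\qquad v\in\Sn .
\end{equation}
Fix $\theta\in\Sn$, and put $E=\theta^\perp$ and $\bar h(z)=\int_{\mathbb R}h(z+t\theta)\,dt$ for $z\in E$. For $v\in S_E$ we have $\int_{v^\perp}h=\int_{E\cap v^\perp}\bar h$. So Theorem \ref{BP}, with $d=n-1$ and $p=i$, yields
\[
\int_{\Sn\cap\theta^\perp}\Big(\int_{v^\perp}h\Big)^i dv
=\kappa_{n-1,i}\int_{E^i}\frac{\bar h(z_2)\cdots\bar h(z_k)}{\Delta(z_2,\ldots,z_k)}\,dz_2\cdots dz_k
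=\kappa_{n-1,i}\,W(\theta).
\]
The last equality holds because $\Delta(z_2,\ldots,z_k)=\Delta(\theta,z_2+t_2\theta,\ldots,z_k+t_k\theta)$ for all real $t_j$. By \eqref{section}, the left side is a constant multiple of $\rho_{I_i^2K}(\theta)$.
\end{proof}

\subsection{The kernel along parallel lines}

Let $u\in\Sn$. For $\by=(y_1,\ldots,y_k)\in(u^\perp)^k$ with linearly independent entries, consider the smooth function
\[
\varphi_{\by}(s)=\Phi(y_1+s_1u,\ldots,y_k+s_ku),\qquad s\in\mathbb R^k .
\]

\begin{lem}\label{box}
We have $|s\cdot\nabla\varphi_{\by}(s)|\le n\varphi_{\by}(s)$. Moreover, if $Q\subseteq\mathbb R^k$ is a box with center $m\ne0$, then $\int_Q m\cdot\nabla\varphi_{\by}\,ds<0$.
\end{lem}

\begin{proof}
Let $G$ be the Gram matrix of the $y_j$. The Gram matrix of the $y_j+s_ju$ is $G+ss^{\mathsf T}$, and its determinant is $(1+s\cdot G^{-1}s)\det G$. Hence
\[
\varphi_{\by}(s)=\varphi_{\by}(0)\prod_{j=0}^k(1+q_j(s))^{-\beta_j},
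\]
where $q_0(s)=s\cdot G^{-1}s$ and $\beta_0=1/2$, while $q_j(s)=s_j^2/|y_j|^2$ and $\beta_j=\gamma/2$ for $j\ge1$. The first assertion follows from
\[
0\le-\frac{s\cdot\nabla\varphi_{\by}}{\varphi_{\by}}=\sum_{j=0}^k\frac{2\beta_jq_j}{1+q_j}\le1+k\gamma\le n .
\]

Apply $(1+q)^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty e^{-\tau q}e^{-\tau}\tau^{\beta-1}d\tau$ to each factor. This writes $\varphi_{\by}$ as a positive mixture of Gaussians $e^{-q}$, where $q=\sum_j\tau_jq_j$ is positive definite. The mixing measure has finite moments, so we may differentiate under the integral sign. It therefore suffices to prove the second assertion for one such Gaussian. In that case it reads $g'(1)<0$, where
\[
g(t)=\int_{Q-m}e^{-q(s+tm)}\,ds .
\]
The function $g$ is positive and real analytic, and tends to $0$ at infinity. It is even because $Q-m$ is origin-symmetric, and log-concave by Theorem \ref{Prekopa}. Thus $(\log g)'$ is non-increasing and vanishes at $0$. If $g'(1)\ge0$, then $g$ would be constant on $[0,1]$, hence on $\mathbb R$, which is impossible.
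\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $I_i(rB_n)=\omega_{n-1}r^iB_n$, (c) implies (b). Since $I_i(cK)=c^iI_iK$, (b) implies (a). Now let $K$ be a star body with $I_i^2K=cK$. Then $M$ is a bounded open set containing the origin, and $\partial M=\{\rho_M(\theta)\theta:\theta\in\Sn\}$. We prove (c) in three steps.

\medskip
\noindent\textbf{Step 1.} \emph{The potential $W$ is constant on $\partial M$.}

Put $\lambda=cC_{n,i}$. By Lemma \ref{potential} and homogeneity, $W(r\theta)=\lambda(\rho_M(\theta)/r)^{n/k}$ for $r>0$. Setting $r=\rho_M(\theta)$, and also integrating in polar coordinates, we obtain
\begin{equation}\label{const}
W=\lambda\ \text{ on }\partial M,\qquad \int_{M^k}\Phi=\int_MW=\frac ki\,\lambda V_n(M)<\infty .
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{An identity for each direction.}

Fix $u\in\Sn$. For $y\in u^\perp$, the bounded open set $M_y=\{t\in\mathbb R:y+tu\in M\}$ has countably many components $(a,b)$, and for each of them $y+au$ and $y+bu$ lie on $\partial M$. Since $k\le n-1$, almost every $\by\in(u^\perp)^k$ has linearly independent entries; we discard the others. The set $M_{y_1}\times\cdots\times M_{y_k}$ is the disjoint union of the family $\mathcal Q(\by)$ of boxes $J_1\times\cdots\times J_k$, where $J_j$ is a component of $M_{y_j}$. Write $m_Q$ for the center of a box $Q$, and set
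\[
\delta(u)=\int_{(u^\perp)^k}\sum_{Q\in\mathcal Q(\by)}\Big(-\int_Qm_Q\cdot\nabla\varphi_{\by}\,ds\Big)\,d\by .
\]
Each term of the sum is non-negative by Lemma \ref{box}, so $\delta(u)\in[0,\infty]$. (Such sums are measurable in $\by$. Indeed, label each component by the first rational it contains in a fixed enumeration, and note that the endpoints of the component of $M_y$ containing a given number are semicontinuous in $y$.) We claim that
\begin{equation}\label{key}
\delta(u)=-\int_{M^k}(\Phi+D_u\Phi),\qquad\text{where}\quad D_u\Phi=\sum_{j=1}^k(x_j\cdot u)\,(u\cdot\nabla_{x_j}\Phi).
\end{equation}

The divergence theorem for the field $\varphi_{\by}(s)(s-m_Q)$ on a box $Q$, with outer normal $\nu$, gives
\begin{equation}\label{div}
\int_{\partial Q}\varphi_{\by}\,(s-m_Q)\cdot\nu
=\int_Q\big(k\varphi_{\by}+s\cdot\nabla\varphi_{\by}\big)\,ds-\int_Qm_Q\cdot\nabla\varphi_{\by}\,ds .
\end{equation}
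We sum \eqref{div} over $Q\in\mathcal Q(\by)$ and integrate over $\by$.

On the left, $(s-m_Q)\cdot\nu$ equals half the length of $J_j$ on the two facets orthogonal to the $j$-th axis. All terms are thus non-negative, and Tonelli's theorem applies. For $j=1$, summing over $J_2,\ldots,J_k$ and integrating over $y_2,\ldots,y_k$ produces the values of $W$ at the two ends of the chord $y_1+J_1u$. By \eqref{const}, these facets therefore contribute
\[
\int_{u^\perp}\sum_{(a,b)}\frac{b-a}2\,\big(W(y_1+au)+W(y_1+bu)\big)\,dy_1
=\lambda\int_{u^\perp}V_1(M_{y_1})\,dy_1=\lambda V_n(M),
\]
where $(a,b)$ runs over the components of $M_{y_1}$. As $\Phi$ is symmetric, every $j$ contributes the same amount. The total is $k\lambda V_n(M)=i\int_{M^k}\Phi$.

On the right, $s\cdot\nabla\varphi_{\by}(s)$ is the value of $D_u\Phi$ at $(y_1+s_1u,\ldots,y_k+s_ku)$. By Lemma \ref{box}, $|D_u\Phi|\le n\Phi$ almost everywhere, so $D_u\Phi$ is integrable on $M^k$ by \eqref{const}. Fubini's theorem now gives
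\[
i\int_{M^k}\Phi=\int_{M^k}(k\Phi+D_u\Phi)+\delta(u),
\]
which is \eqref{key}, since $k=i+1$.

\medskip
\noindent\textbf{Step 3.} \emph{Summation over an orthonormal basis.}

Complete $u$ to an orthonormal basis $u=e_1,e_2,\ldots,e_n$. By Euler's identity for homogeneous functions,
\[
\sum_{l=1}^nD_{e_l}\Phi=\sum_{j=1}^kx_j\cdot\nabla_{x_j}\Phi=-n\Phi\qquad\text{a.e.}
\]
So \eqref{key} gives $\delta(e_1)+\cdots+\delta(e_n)=0$. The terms are non-negative, and hence $\delta(u)=0$.

Let $N$ be the set of $y\in u^\perp$ for which some component of $M_y$ is not centered at $0$. For almost every $\by\in N^k$, some box in $\mathcal Q(\by)$ has $m_Q\ne0$, and the integrand of $\delta(u)$ is then positive by Lemma \ref{box}. Thus $N$ is a null set, and $M$ differs from its mirror image in $u^\perp$ by a null set. By polar coordinates and continuity, $\rho_M$ is invariant under the reflection in $u^\perp$. This holds for every $u$, and any two unit vectors are exchanged by such a reflection. Therefore $\rho_M$ is constant, and $K$ is an origin-symmetric ball. \qed

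\section{\bf Bounded solutions and the Busemann type inequality}\label{sec4}

Lemma \ref{potential} does not require continuity of $\rho_K$, and this is all that the corollary needs.

\begin{proof}[\bf Proof of Corollary \ref{bounded}]
Take a bounded non-negative Borel representative of $\rho$, and write $T\rho=\Rad(\Rad(\rho^i)^i)$. Since $\int_{\Sn}\Rad f=(n-1)\omega_{n-1}\int_{\Sn}f$ for $f\ge0$, the transform $\Rad$ respects equality a.e. Hence $\Rad(\rho^i)=c\rho$ a.e.\ implies $T\rho=c^{i+1}\rho$ a.e. We may therefore assume that $T\rho=c\rho$ a.e., and also that $\rho>0$ on a set of positive measure.

In polar coordinates, Lemma \ref{potential} says that for some $C>0$ and every $\theta\in\Sn$,
\[
T\rho(\theta)=C\int_{(\Sn)^i}\frac{\rho(\theta_2)^i\cdots\rho(\theta_k)^i}{\Delta(\theta,\theta_2,\ldots,\theta_k)}\,d\theta_2\cdots d\theta_k .
\]
So $T\rho$ is positive everywhere and does not change when $\rho$ is altered on a null set. The case $\rho\equiv1$ shows that $1/\Delta(\theta,\cdot)\in L^1((\Sn)^i)$. Rotations act continuously on this space, so $T\rho$ is continuous. Thus $\tilde\rho=T\rho/c$ is positive and continuous, equals $\rho$ a.e., and satisfies $T\tilde\rho=c\tilde\rho$ everywhere. By Theorem \ref{main}, $\tilde\rho$ is constant.
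\end{proof}

\begin{rem}
The remaining result of \cite{LX}, its Theorem 1.4, does not need continuous symmetrization either. With norms taken in the uniform probability measure on $\Sn$, it states that $\|\rho_{I_iK}\|_{i+1}\le\omega_{n-1}\|\rho_K\|_{i+1}^i$ for Lipschitz star bodies, with equality only for origin-symmetric balls. Busemann's intersection inequality \cite{Busemann,Petty} reads $\|\rho_{IL}\|_n\le\omega_{n-1}\|\rho_L\|_n^{n-1}$ for every star body $L$. Take $\rho_L=\rho_K^{i/(n-1)}$, so that $IL=I_iK$. Since $\frac{in}{n-1}<i+1<n$, H\"older's inequality gives, for every star body $K$,
\[
\|\rho_{I_iK}\|_{i+1}\le\|\rho_{I_iK}\|_n\le\omega_{n-1}\|\rho_K\|_{in/(n-1)}^i\le\omega_{n-1}\|\rho_K\|_{i+1}^i .
\]
The last step is strict unless $\rho_K$ is constant. A similar comparison of norms appears in \cite{Lin}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Anderson} T.~W. Anderson, \emph{The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc. \textbf{6} (1955), 170--176.

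\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb and J.~M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{Busemann} H. Busemann, \emph{Volume in terms of concurrent cross-sections}, Pacific J. Math. \textbf{3} (1953), 1--12.

\bibitem{DPP} S. Dann, G. Paouris and P. Pivovarov, \emph{Bounding marginal densities via affine isoperimetry}, Proc. Lond. Math. Soc. \textbf{113} (2016), 140--162.

\bibitem{FNRZ} A. Fish, F. Nazarov, D. Ryabogin and A. Zvavitch, \emph{The unit ball is an attractor of the intersection body operator}, Adv. Math. \textbf{226} (2011), 2629--2642.

\bibitem{Gardner} R.~J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, New York, 2006.

\bibitem{GZ} E. Grinberg and G. Zhang, \emph{Convolutions, transforms, and convex bodies}, Proc. London Math. Soc. \textbf{78} (1999), 77--115.

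\bibitem{LX} C. Lin and G. Xiong, \emph{Fixed and periodic points of the intersection body operators of lower orders}, arXiv:2510.26381 (2025).

\bibitem{Lin} Y. Lin, \emph{Fixed and periodic shapes of bi-dual intersection operators with integer indices}, arXiv:2611.23812 (2026).

\bibitem{Lutwak} E. Lutwak, \emph{Intersection bodies and dual mixed volumes}, Adv. Math. \textbf{71} (1988), 232--261.

\bibitem{MSY} E. Milman, S. Shabelman and A. Yehudayoff, \emph{Fixed and periodic points of the intersection body operator}, Invent. Math. \textbf{241} (2025), 509--558.

\bibitem{Petty} C.~M. Petty, \emph{Centroid surfaces}, Pacific J. Math. \textbf{11} (1961), 1535--1547.

\bibitem{Prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Rogers} C.~A. Rogers, \emph{A single integral inequality}, J. London Math. Soc. \textbf{32} (1957), 102--108.

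\bibitem{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, Berlin, 2008.

\bibitem{Weinberger} H.~F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

\bibitem{Zhang} G. Zhang, \emph{Centered bodies and dual mixed volumes}, Trans. Amer. Math. Soc. \textbf{345} (1994), 777--801.

\end{thebibliography}

\end{document}
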